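# A short proof of the composition theorem for Lagrangian relations in super Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludewig showed that two Lagrangian relations between super Hilbert spaces compose to a Lagrangian if two associated operators have closed range, and he computed the unitary whose graph is the composition. We derive the whole theorem from one norm inequality and one pair of matrix identities. The only property of generalized inverses that enters is $SXS=S$, and either of the two hypotheses suffices. As an application, we recover the composition law for split Lagrangians.

## 1 Introduction

This note concerns the composition of Lagrangian relations between super Hilbert spaces, the operation that corresponds to gluing bordisms in fermionic functorial field theory [6, 7]. In infinite dimensions, such a composition need not be Lagrangian. The main result on this question in [6] is Theorem 2.20, which gives a sufficient condition together with a formula for the composition. It is restated below as Theorem 2.3.

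The proof in [6] rests on four lemmas: the composition is isotropic, graphs are maximal isotropic, two kernels are annihilated by certain matrix entries, and these kernels are orthogonal to certain ranges. A linear system is then solved, and the argument is repeated for the inverse relations. An earlier criterion of Ludewig and Roos [7, Theorem 2.11] is proved through closed sums of subspaces and gives no formula.

The same operation is known elsewhere as the star product of Redheffer [9], or as the *feedback* of a unitary
$$U=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
In finite dimensions, Kostrykin and Schrader [4, Theorem 3.8] proved that the star product is always unitary, using that a contraction and its adjoint have the same fixed vectors. Bartha [1, Section 4] splits off $\ker(1-d)$ and then multiplies out the block relations of $U$. Belovs, Jeffery and Yolcu [2, Theorem 5.1] replace this multiplication by conservation of the norm, with surjectivity automatic for dimension reasons. Fairbanks and Selinger [3] treat dagger additive categories with Moore–Penrose inverses, and prepare their proof with a generalized singular value decomposition and the theory of maps whose kernel and range are orthogonal complements. Range criteria for the equivalent problem of composing Dirac structures on Hilbert spaces, including a closed range condition, go back at least to Kurula, Zwart, van der Schaft and Behrndt [5]. (This last attribution is from memory, and nothing from [5] is used.)

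We borrow three ideas from this literature. The first is the feedback point of view. The second is to look for operators $m,n$ with $(1-d)m=c$ and $n(1-d)=b$, as in the kernel-image trace of Malherbe, Scott and Selinger [8, Definition 3.15], which also appears in [1, 3]. The third is conservation of the norm, both to annihilate a kernel [3] and to cancel the internal vector [2].

The simplification comes from working with $1-d^2$ instead of $1-d$. In our situation $d$ is odd, and the diagonal blocks of $1-d^2$ are exactly the two operators in Ludewig's hypothesis. If $g$ is the direct sum of their generalized inverses, we can write down
$$m=(1+d)gc,\qquad n=bg(1+d),$$
and Ludewig's matrix $w$ satisfies
$$U\begin{pmatrix}1\\m\end{pmatrix}=\begin{pmatrix}w\\m\end{pmatrix},\qquad \begin{pmatrix}1&n\end{pmatrix}U=\begin{pmatrix}w&n\end{pmatrix}.$$
Every assertion of the theorem can be read off from these two identities. No kernel is split off, and the orthogonality of kernel and range is never needed. Neither are the closed range theorem, the individual block relations of the unitaries, or a separate proof that the composition is isotropic. There is also no generalized inverse of $1-d$ to construct and compare with the stated formula.

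The note is organized as follows.

1. Section 2 contains the definitions and the complete proof. It uses no result from the papers cited above.
2. Section 3 deduces the composition law for the category of Lagrangian relations in [6].

## 2 The composition of Lagrangian relations

We first recall how Lagrangians are encoded by unitaries, and then state and prove the theorem. Hilbert spaces may be real or complex, and all operators are bounded.

### 2.1 Lagrangians and unitaries

A *super Hilbert space* is an orthogonal sum $V=V^+\oplus V^-$ of Hilbert spaces. We write $x=x^++x^-$ accordingly, and put
$$\Gamma x=x^+-x^-,\qquad B(x,y)=\langle\Gamma x,y\rangle.$$
Interchanging the labels of the two summands gives the space $\Pi V$.

**Definition 2.1.** A subspace $L\subset V$ is *isotropic* if $B$ vanishes on it, and *Lagrangian* if in addition $L+\Gamma L=V$. Lagrangians in $\Pi V_0\oplus V_1$ are called *Lagrangian relations* from $V_0$ to $V_1$.

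The following dictionary is standard.

**Lemma 2.2.** *The Lagrangians in $V$ are exactly the subspaces $\operatorname{graph}(u)=\{x+ux\mid x\in V^+\}$ with $u\colon V^+\to V^-$ unitary.*

*Proof.* If $u$ is unitary, then $B(x+ux,y+uy)=\langle x,y\rangle-\langle ux,uy\rangle=0$. The sum of $\operatorname{graph}(u)$ and $\Gamma\operatorname{graph}(u)$ contains $(x+ux)\pm(x-ux)$ for all $x\in V^+$, so it contains $V^+$ and $uV^+=V^-$.

Conversely, let $L$ be Lagrangian. Isotropy gives $\|x^+\|=\|x^-\|$ for $x\in L$, so both projections $L\to V^\pm$ are injective. They are surjective because $L$ and $\Gamma L$ have the same projections and $L+\Gamma L=V$. Hence $x^+\mapsto x^-$ is a unitary with graph $L$. ∎

### 2.2 The composition theorem

Fix Lagrangian relations $L_{01}\subset\Pi V_0\oplus V_1$ and $L_{12}\subset\Pi V_1\oplus V_2$. They are the graphs of unitaries
$$u=\begin{pmatrix}u_{00}&u_{01}\\u_{10}&u_{11}\end{pmatrix}\colon V_0^-\oplus V_1^+\to V_0^+\oplus V_1^-,\qquad
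v=\begin{pmatrix}v_{11}&v_{12}\\v_{21}&v_{22}\end{pmatrix}\colon V_1^-\oplus V_2^+\to V_1^+\oplus V_2^-.$$
Their *composition* is the subspace
$$L_{12}\circ L_{01}=\{(x_0,x_2)\mid (x_0,h)\in L_{01}\text{ and }(h,x_2)\in L_{12}\text{ for some }h\in V_1\}$$
of $W=\Pi V_0\oplus V_2$. Note that $W^+=V_0^-\oplus V_2^+$ and $W^-=V_0^+\oplus V_2^-$.

An operator $S$ with closed range restricts to an isomorphism $\ker(S)^\perp\to\operatorname{ran}(S)$. Its *generalized inverse* $X$ is the inverse of this isomorphism, extended by zero on $\operatorname{ran}(S)^\perp$. In particular, $SXS=S$.

**Theorem 2.3** (Ludewig [6, Theorem 2.20]). *Assume that the ranges of $1-v_{11}u_{11}$ and $1-u_{11}v_{11}$ are closed, and denote their generalized inverses by $X$ and $Y$, respectively. Then*
$$w=\begin{pmatrix}u_{00}+u_{01}Xv_{11}u_{10}&u_{01}Xv_{12}\\ v_{21}Yu_{10}&v_{22}+v_{21}Yu_{11}v_{12}\end{pmatrix}\colon W^+\to W^-\tag{2.1}$$
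*is unitary, and $L_{12}\circ L_{01}=\operatorname{graph}(w)$. In particular, $L_{12}\circ L_{01}$ is Lagrangian.*

We begin by rewriting the statement. Reordering the summands of $u\oplus v$ gives a unitary
$$U=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\left(\begin{array}{cc|cc}u_{00}&0&u_{01}&0\\0&v_{22}&0&v_{21}\\\hline 0&v_{12}&0&v_{11}\\u_{10}&0&u_{11}&0\end{array}\right)\colon W^+\oplus V_1\to W^-\oplus V_1.$$
The conditions $(x_0,h)\in L_{01}$ and $(h,x_2)\in L_{12}$ read $u(x_0^-,h^+)=(x_0^+,h^-)$ and $v(h^-,x_2^+)=(h^+,x_2^-)$. Thus, for $x\in W^+$ and $y\in W^-$,
$$x+y\in L_{12}\circ L_{01}\iff U(x,h)=(y,h)\ \text{ for some }h\in V_1.\tag{2.2}$$
On $V_1=V_1^+\oplus V_1^-$, put
$$s=1-d^2=\begin{pmatrix}1-v_{11}u_{11}&0\\0&1-u_{11}v_{11}\end{pmatrix},\qquad g=\begin{pmatrix}X&0\\0&Y\end{pmatrix}.$$
Then $sgs=s$, and since $(1+d)c=\begin{pmatrix}v_{11}u_{10}&v_{12}\\u_{10}&u_{11}v_{12}\end{pmatrix}$, formula (2.1) says that
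$$w=a+bg(1+d)c.\tag{2.3}$$

The proof requires one lemma.

**Lemma 2.4.** *We have $bgs=b$ and $sgc=c$.*

*Proof.* As $U$ is isometric, $\|bk\|^2+\|dk\|^2=\|k\|^2$ for all $k\in V_1$, and in particular $\|d\|\le1$. If $sk=0$, then $k=d^2k$, so
$$\|bk\|^2=\|d^2k\|^2-\|dk\|^2\le0.$$
Hence $b$ vanishes on $\ker(s)$, and $s(1-gs)=0$ implies $b(1-gs)=0$. The same argument applies to $U^*$, with $c^*,d^*,g^*$ in place of $b,d,g$. It gives $c^*g^*s^*=c^*$. ∎

*Proof of Theorem 2.3.* Set $m=(1+d)gc$ and $n=bg(1+d)$. By Lemma 2.4,
$$(1-d)m=c,\qquad n(1-d)=b.$$
Therefore $bm=n(1-d)m=nc$, which equals $w-a$ by (2.3). In matrix form, these equations are
$$U\begin{pmatrix}1\\m\end{pmatrix}=\begin{pmatrix}w\\m\end{pmatrix},\qquad \begin{pmatrix}1&n\end{pmatrix}U=\begin{pmatrix}w&n\end{pmatrix}.\tag{2.4}$$
Multiplying each identity by its adjoint and using $U^*U=1$ and $UU^*=1$, we get
$$1+m^*m=w^*w+m^*m,\qquad 1+nn^*=ww^*+nn^*.$$
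So $w$ is unitary.

The first identity in (2.4) says that $U(x,mx)=(wx,mx)$ for every $x\in W^+$. Conversely, if $U(x,h)=(y,h)$, the second gives $y+nh=wx+nh$, so $y=wx$. By (2.2), this means $L_{12}\circ L_{01}=\operatorname{graph}(w)$, which is Lagrangian by Lemma 2.2. ∎

**Remark 2.5.** The operators $X$ and $Y$ entered only through $sgs=s$. The theorem therefore holds for any $X,Y$ satisfying this equation, and $w$ is independent of the choice.

**Remark 2.6.** Each of the two hypotheses implies the other, by a classical identity usually named after Jacobson. Write $p=u_{11}$ and $q=v_{11}$, and suppose that $1-qp$ has closed range, with generalized inverse $X$. For $Y'=1+pXq$, we have
$$(1-pq)Y'(1-pq)=(1-pq)^2+p(1-qp)X(1-qp)q=(1-pq)^2+p(1-qp)q=1-pq.$$
So $\operatorname{ran}(1-pq)$ is the kernel of $1-(1-pq)Y'$, hence closed. The converse is symmetric. By Remark 2.5, $Y'$ may replace $Y$ in (2.1).

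## 3 Split Lagrangians

We now derive from (2.3) the composition law of [6, Section 3.1], following the same perturbation argument as there. We write $S\equiv T$ if $S-T$ is Hilbert–Schmidt, and $P_L$ for the orthogonal projection onto $L$.

**Definition 3.1.** For $i=0,1,2$, fix a closed isotropic subspace $L_i\subset V_i$ such that $L_i+\Gamma L_i$ has finite codimension. A Lagrangian $L\subset\Pi V_i\oplus V_j$ is *split* if $P_L\equiv P_{L_i^\perp\oplus L_j}$.

**Proposition 3.2.** *If $L_{01}$ and $L_{12}$ are split, then $L_{12}\circ L_{01}$ is a split Lagrangian, and the space*
$$K=\{h\in V_1\mid(0,h)\in L_{01},\ (h,0)\in L_{12}\}$$
*is finite-dimensional.*

*Proof.* The operator $J_i=P_{L_i}-\Gamma P_{L_i}\Gamma$ is odd and self-adjoint. Since $L_i\perp\Gamma L_i$ and their sum has finite codimension, we have $J_i\equiv2P_{L_i}-1$ and $J_i^2\equiv1$. Its component $t_i\colon V_i^+\to V_i^-$ therefore satisfies $t_i^*t_i\equiv1$ and $t_it_i^*\equiv1$.

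For a unitary $z$, we have $2P_{\operatorname{graph}(z)}-1=\left(\begin{smallmatrix}0&z^*\\z&0\end{smallmatrix}\right)$. Comparing this with $(-J_i)\oplus J_j$ shows that $\operatorname{graph}(z)\subset\Pi V_i\oplus V_j$ is split if and only if $z\equiv(-t_i^*)\oplus t_j$.

The hypothesis thus reads $u\equiv(-t_0^*)\oplus t_1$ and $v\equiv(-t_1^*)\oplus t_2$. It follows that $b\equiv0$ and $d^2\equiv-1$. Hence $s\equiv2$ is Fredholm, and its diagonal blocks have closed range. Theorem 2.3 applies, and (2.3) gives $w\equiv a\equiv(-t_0^*)\oplus t_2$, so the composition is split.

Finally, $h\in K$ means $U(0,h)=(0,h)$. This forces $dh=h$, so $K$ lies in the finite-dimensional space $\ker(s)$. ∎

**Remark 3.3.** The remaining morphisms in [6, Section 3.1] are the graphs of grading-preserving unitaries $T\colon V_i\to V_j$ with $TP_{L_i}T^*\equiv P_{L_j}$. These are closed under composition. Composing a split Lagrangian with one of them amounts to applying $1\oplus T$ or $T^*\oplus1$, which preserves split Lagrangians. Together with Proposition 3.2, this shows that composition in the category of Lagrangian relations is well defined.
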